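\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\let\emptyset\varnothing
\DeclareMathOperator{\sgn}{sgn}

\title{Kalai's bound for spheres with few vertices is tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $c\ge 4$, Kalai's squeezed spheres give $2^{\Omega(D^{c-2})}$ combinatorial types of simplicial $D$-spheres with $D+1+c$ vertices. We prove a matching upper bound that holds for all simplicial spheres. Hence the number of such spheres is $2^{\Theta(D^{c-2})}$, and so is the number of shellable ones. We also determine the corresponding asymptotics for simplicial balls and bound the number of triangulations of a point set of fixed corank.
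\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines, up to a constant factor in the exponent, how many simplicial $D$-spheres have $N$ vertices when $N-D$ is fixed and $D$ tends to infinity. We do so by proving an upper bound that matches a construction of Kalai from 1988.

Write $s(D,N)$ for the number of combinatorial types of simplicial $D$-spheres with $N$ vertices, and $s_{\rm shell}(D,N)$ for the number of shellable types. We call $c=N-D-1$ the \emph{codimension}. Kalai \cite{Kalai} studied the growth of $s(D,N)$ both for fixed dimension and for fixed codimension. For fixed $D\ge3$, his construction and that of Nevo, Santos, and Wilson \cite{Nevo} give $2^{\Omega(N^{\lceil D/2\rceil})}$ spheres, while Stanley's Upper Bound Theorem \cite{Stanley} allows at most $2^{O(N^{\lceil D/2\rceil}\log N)}$. Lee \cite{Lee} and Yang \cite{Yang} showed, respectively, that these two constructions are shellable. Using a bound of Benedetti and Ziegler \cite{Benedetti}, Yang deduced that $s_{\rm shell}(D,N)=2^{\Theta(N^{\lceil D/2\rceil})}$.

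For fixed codimension the gap has been much wider than a logarithm. Mani \cite{Mani} proved that all spheres with $c\le3$ are polytopal. For $c\ge4$ there are only $2^{O(D\log D)}$ polytopes \cite{Alon,Goodman}, whereas the results of Kalai and Lee give
\begin{equation}\label{eqn:Kalai}
s(D,D+1+c)\ \ge\ s_{\rm shell}(D,D+1+c)\ \ge\ 2^{\Omega(D^{c-2})}.
\end{equation}
A sphere of codimension $c$ can have on the order of $D^c$ facets, so bounds in terms of the number of facets give nothing better than $2^{O(D^c)}$. Counting all cycles modulo $2$ gives $2^{\binom{N-1}{c-1}}=2^{O(D^{c-1})}$. We know of no earlier improvement of this exponent, even for shellable spheres.

Which exponent is the right one? Our main result shows that it is Kalai's.

\begin{theorem}\label{thm:main}
Let $c=N-D-1\ge4$. There are at most $2^{85\binom{N}{c-2}}$ simplicial $D$-spheres on $N$ labeled vertices. The same bound holds for orientable normal $D$-pseudomanifolds.
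\end{theorem}

The spheres need not be shellable or piecewise linear. Together with \eqref{eqn:Kalai}, the theorem settles the order of growth in every fixed codimension not covered by Mani's theorem.

\begin{corollary}\label{cor:main}
For every fixed $c\ge4$, as $D\to\infty$,
\[
s(D,D+1+c)=2^{\Theta(D^{c-2})}\qquad\text{and}\qquad s_{\rm shell}(D,D+1+c)=2^{\Theta(D^{c-2})}.
\]
\end{corollary}

The argument also applies to balls, with or without a prescribed boundary.

\begin{corollary}\label{cor:balls}
\leavevmode
\begin{enumerate}
\item[(a)] For every fixed $c\ge3$, there are $2^{\Theta(D^{c-1})}$ combinatorial types of simplicial $D$-balls with $D+1+c$ vertices.
\item[(b)] For $c\ge4$, every set of $N=D+1+c$ points in general position in $\mathbb R^D$ has at most $2^{85\binom{N}{c-2}}$ triangulations.
\end{enumerate}
\end{corollary}

Our bound does not improve the known estimates for fixed $D$.

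The proof draws on three older ideas. As in Gale duality, we work with complements of facets. The overall plan is modeled on the enumeration of pseudoline arrangements and oriented matroids by inserting one element at a time; see \cite{Knuth} and \cite[Section 7.4]{OM}. A general sphere does not come with an arrangement, so the main new ingredient is a substitute for the zone theorem that uses only the local structure of the complex. Finally, we use the entropy chain rule in a random order, as in the work of Radhakrishnan \cite{Radhakrishnan} and of Linial and Luria \cite{Linial}.

Section \ref{sec:prelim} collects definitions, derives \eqref{eqn:Kalai}, and sets up the language of cofacets. Section \ref{sec:local} bounds the number of local modifications of a sphere. In Section \ref{sec:global} we turn this into a global count, and the two corollaries are proved at the end of that section.

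\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

A \emph{simplicial complex} on a finite set $V$ is a family of subsets of $V$, called \emph{faces}, that is closed under taking subsets. Elements of $V$ need not be vertices of the complex. A complex is \emph{pure} of dimension $D$ if all its maximal faces, the \emph{facets}, have $D+1$ elements. Its faces with $D$ elements are then called \emph{ridges}, and two facets are \emph{adjacent} if they share a ridge. A \emph{simplicial sphere} or \emph{ball} is a complex whose geometric realization is homeomorphic to a sphere or a ball. A pure complex is \emph{shellable} if its facets can be listed so that each one after the first meets the union of its predecessors in a nonempty union of ridges.

A pure complex is a \emph{normal pseudomanifold} if
\begin{itemize}
\item every ridge lies in exactly two facets, and
\item for every face, including the empty one, the facets containing it are connected under adjacency.
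\end{itemize}
An \emph{orientation} is a choice of orientations of the facets whose sum is an integral cycle. Links of faces in a simplicial sphere have the homology of spheres of the appropriate dimension \cite[\S63]{Munkres}. In particular, every simplicial sphere is an orientable normal pseudomanifold.

We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and $H$ denotes Shannon entropy.

\subsection{Kalai's squeezed spheres}\label{subsec:squeezed}

We recall Kalai's construction in order to explain \eqref{eqn:Kalai}. Let $k\ge2$ and $n>2k$. Let $\mathcal F$ be the family of $2k$-element subsets of $[n]$ of the form $\{i_1,i_1+1,\dots,i_k,i_k+1\}$ with $i_1<\dots<i_k$, ordered componentwise. A nonempty order ideal $I\subseteq\mathcal F$ generates a simplicial complex $B(I)$. We use the following facts.
\begin{itemize}
\item The complex $B(I)$ is a $(2k-1)$-ball with no interior vertices, and $\partial B(I)$ determines $I$ \cite{Kalai}.
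\item The $(2k-2)$-sphere $\partial B(I)$ and the $(2k-1)$-sphere $\partial(0*B(I))$ are shellable \cite{Lee}. Here $0*B(I)$ is the cone with a new apex $0$.
\end{itemize}

Fix $c\ge4$ and take $n=2k-1+c$. Then $|\mathcal F|=\binom{n-k}{k}=\binom{k+c-1}{c-1}$, and the sum $i_1+\dots+i_k$ takes $k(c-1)+1$ values. Thus $\mathcal F$ has an antichain of size $\Omega(k^{c-2})$, and hence $2^{\Omega(k^{c-2})}$ order ideals. To make sure that all $n$ vertices occur, add to each ideal the $c$ sets $\{1,\dots,2k-2,i,i+1\}$. This decreases the number of ideals by a factor of at most $2^c$.

Both families of spheres now have codimension $c$, and together they cover both parities of $D$. Forgetting the labels costs a factor of at most $(n+1)!=2^{O(k\log k)}$. Since $c-2\ge2$, we obtain \eqref{eqn:Kalai}.

\subsection{Cofacets}\label{subsec:cofacets}

From now on $c\ge4$. A sphere of codimension $c$ is determined by the complements of its facets, which are $c$-element sets. We record these together with an orientation.

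\begin{notation*}
Juxtaposition denotes disjoint union; for instance, $Sxy=S\cup\{x,y\}$.
\end{notation*}

\begin{definition}\label{def:system}
Let $\omega\colon V^c\to\{-1,0,1\}$ be an alternating function. A $c$-set on which $\omega$ is nonzero is a \emph{cofacet}. We call $\omega$ a \emph{$c$-system} on $V$, or simply a \emph{system}, if the following hold.
\begin{enumerate}
\item[(S1)] Every $(c+1)$-set contains either zero or two cofacets.
\item[(S2)] For every $Y\subseteq V$, any two cofacets contained in $Y$ are joined by a sequence of cofacets in $Y$ in which consecutive terms share $c-1$ elements.
\item[(S3)] For all $q_0,\dots,q_c\in V$, we have $\sum_{i=0}^c(-1)^i\omega(q_0,\dots,\widehat{q_i},\dots,q_c)=0$.
\end{enumerate}
\end{definition}

The zero function is allowed. Thus the restriction $\omega|_Y$ of a system to any $Y\subseteq V$ is a system on $Y$. Restriction corresponds to passing to the link of $V\setminus Y$.

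\begin{lemma}\label{lem:system}
Let $\Delta$ be an orientable normal $D$-pseudomanifold on $V$, where $|V|=D+1+c$. Each orientation of $\Delta$ gives a $c$-system whose cofacets are the complements of the facets of $\Delta$.
\end{lemma}
\begin{proof}
View the orientation as an alternating function $\epsilon$ on $V^{D+1}$, and fix a reference order of $V$. For each listing $(x_1,\dots,x_c,y_0,\dots,y_D)$ of $V$, put
\begin{equation}\label{eqn:dual}
\omega(x_1,\dots,x_c)=\sgn(x_1,\dots,x_c,y_0,\dots,y_D)\,\epsilon(y_0,\dots,y_D).
\end{equation}
Conditions (S1) and (S2) restate the definition of a normal pseudomanifold. For distinct $q_0,\dots,q_c$, the sum in (S3) is, up to sign, the coefficient of $V\setminus\{q_0,\dots,q_c\}$ in the boundary of $\epsilon$. It therefore vanishes.
\end{proof}

Formula \eqref{eqn:dual} can also be read in the other direction. In particular, for a nonzero system on a set of size $c+2$, the complements of the cofacets are the edges of a single directed cycle.

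We attach three objects to a system.
\begin{itemize}
\item For a $(c+1)$-set $Q$, let $\pi(Q)=\{q\in Q: Q\setminus\{q\}\text{ is a cofacet}\}$. This set has size $0$ or $2$.
\item For a $(c-1)$-set $Z$, let $\Gamma(Z)=\{x\in V\setminus Z: Zx\text{ is a cofacet}\}$.
\item For a $(c-2)$-set $S$, let $G_S$ be the graph on $V\setminus S$ in which $xy$ is an edge when $Sxy$ is a cofacet.
\end{itemize}
By (S1), the graph $G_S$ is triangle-free. The neighborhood of $u$ in $G_S$ is $\Gamma(Su)$. Vertices with equal neighborhoods are \emph{twins}, and this partitions $V\setminus S$ into \emph{twin classes}. The letter $S$ will always denote a set of size $c-2$.

\begin{lemma}\label{lem:star}
Let $v\in V\setminus S$ and $\emptyset\ne W\subseteq\Gamma(Sv)$. Then the only cofacets contained in $Sv\cup W$ are the sets $Svx$ with $x\in W$. In particular, $S\cup W$ contains no cofacet.
\end{lemma}
\begin{proof}
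A $(c+1)$-subset of $Sv\cup W$ containing $Svx$ has the form $Svxy$ with $y\in W$. Its two cofacets are $Svx$ and $Svy$. So a sequence as in (S2) that starts in the listed family cannot leave it.
\end{proof}

\section{The number of local modifications}\label{sec:local}

\subsection{Overview}

Two systems on $V$ are \emph{$S$-equivalent} if they agree on every $c$-set that does not contain $S$. An equivalence class can have size exponential in $|V|$. Nevertheless, we will show that a bounded number of bits, on average over $S$, identifies a system within its class. To do this, we assign a weight to each pair consisting of a system and a set $S$. We then prove that the average weight is bounded, and that each class has few members of small weight.

The typical way to move within a class is to choose a set $A\subseteq V\setminus S$ and exchange edges and non-edges of $G_S$ between $A$ and its complement. The next definition lists the properties of such a set that we need.

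\begin{definition}\label{def:run}
Let $A\subseteq V\setminus S$ be nonempty and let $B=V\setminus(S\cup A)$. We call $A$ an \emph{$S$-run} of a system if the following hold.
\begin{enumerate}
\item[(R1)] The set $S\cup A$ contains no cofacet.
\item[(R2)] The sets $\Gamma(Sa)$, $a\in A$, form a chain under inclusion.
\item[(R3)] If $v$ lies in one of $A$ and $B$, and $x\ne y$ lie in the other, then $\pi(Svxy)$ is empty or meets $\{x,y\}$.
\end{enumerate}
\end{definition}

The number of vertices that lie in an $S$-run is too large to serve as the weight.

\begin{example}\label{ex:join}
Let $c=4$, and partition $V$ into four parts $V_1,\dots,V_4$ of equal size at least two. Consider the join of the boundaries of the simplices on these parts. Its cofacets are the sets with one element in each part. If $S=\{v_1,v_2\}$ with $v_i\in V_i$, then every nonempty subset of $V_3$ is an $S$-run. Hence there are $\Omega(|V|^3)$ pairs $(S,u)$ with $u$ in an $S$-run, but only $O(|V|^2)$ sets $S$. The excess comes from repetition: $\Gamma(Su)=V_4$ does not change when $v_1$ or $v_2$ is replaced by another element of its part.
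\end{example}

We therefore discard the pairs that are repeated in two different ways.

\begin{definition}\label{def:light}
Let $u\in V\setminus S$ and $z\in S$, and write $S=Rz$. The pair $(S,u)$ is \emph{tied at $z$} if there is a \emph{witness} $z'\in V\setminus Su$ such that
\[
\Gamma(Ruz)\subseteq\Gamma(Ruz').
\]
The vertex $u$ is \emph{light} for $S$ if it lies in some $S$-run and $(S,u)$ is tied at no more than one element of $S$. The \emph{weight} $w(S,\omega)$ is the number of vertices that are light for $S$ in the system $\omega$.
\end{definition}

Since $z'\notin\Gamma(Ruz')$, a witness $z'$ of a tie at $z$ satisfies
\begin{equation}\label{eqn:tie}
z'\notin\Gamma(Su),\qquad\text{and}\qquad \pi(Suz'x)=\{z,z'\}\ \text{ for all }x\in\Gamma(Su).
\end{equation}

The rest of this section proves the following two statements. Theorem \ref{thm:main} needs only the case $X=\emptyset$ of the first.

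\begin{proposition}\label{prop:average}
Let $\omega$ be a system on $V$, where $|V|\ge c-2$, and let $X\subseteq V$ have at most $c-4$ elements. The average of $w(S,\omega)$ over all $(c-2)$-sets $S$ with $X\subseteq S\subseteq V$ is at most $16$.
\end{proposition}

\begin{proposition}\label{prop:class}
For every integer $m\ge0$, an $S$-equivalence class contains at most $10\cdot16^m$ systems $\omega$ with $w(S,\omega)\le m$.
\end{proposition}

Proposition \ref{prop:average}, our substitute for the zone theorem, is proved in Section \ref{subsec:average}. Section \ref{subsec:compare} describes how two equivalent systems differ, and Section \ref{subsec:class} uses this description to prove Proposition \ref{prop:class}.

\subsection{The average weight}\label{subsec:average}

Fix a system on $V$ and a set $R\subseteq V$ of size $c-3$.

\begin{lemma}\label{lem:difference}
If $a$ and $a'$ are distinct elements of an $Rz$-run $A$, then
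\[
\Gamma(Raa')\subseteq\Gamma(Rza)\,\triangle\,\Gamma(Rza').
\]
\end{lemma}
\begin{proof}
Let $x\in\Gamma(Raa')$. By (R1), we have $x\notin Rz\cup A$. The set $\pi(Rzaa'x)$ contains $z$. By (R3) with $v=x$, its other element is $a$ or $a'$. Thus exactly one of $Rzax$ and $Rza'x$ is a cofacet.
\end{proof}

\begin{lemma}\label{lem:eight}
Let $u\in V\setminus R$. There are at most eight elements $z\in V\setminus Ru$ such that $u$ lies in an $Rz$-run and $(Rz,u)$ is not tied at $z$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the set of these elements, and assume $|\mathcal Z|\ge2$. For each $z\in\mathcal Z$, choose an $Rz$-run $A_z$ containing $u$, and put $\Gamma_z=\Gamma(Ruz)$. Since there are no ties, the sets $\Gamma_z$ are pairwise incomparable. In particular, they are nonempty.

\smallskip\noindent
\emph{Claim 1. For distinct $z,z'\in\mathcal Z$, either $zz'$ is an edge of $G_{Ru}$, or $z'\in A_z$, or $z\in A_{z'}$.}

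Suppose that none of these holds. Choose $x\in\Gamma_z\setminus\Gamma_{z'}$ and $x'\in\Gamma_{z'}\setminus\Gamma_z$. As $Ruzz'$ is not a cofacet, neither $x$ nor $x'$ belongs to $\{z,z'\}$.

The set $\pi(Ruzz'x)$ contains $z'$, but it contains neither $z$ nor $x$. We apply (R3) to the $Rz'$-run $A_{z'}$, which contains $u$ and not $z$. If $x\notin A_{z'}$, then taking $v=u$ gives a contradiction. So $x\in A_{z'}$, and taking $v=z$ shows that $u\in\pi(Ruzz'x)$. That is, $Rzz'x$ is a cofacet. By symmetry, so is $Rzz'x'$.

We now have $z\in\Gamma(Rz'x)\setminus\Gamma(Rz'u)$. Since $x,u\in A_{z'}$, condition (R2) gives $\Gamma_{z'}\subseteq\Gamma(Rz'x)$. Hence $Rz'xx'$ is a cofacet as well. The set $Rzz'xx'$ thus contains three cofacets, contrary to (S1).

\smallskip\noindent
\emph{Claim 2. If $z,z'\in\mathcal Z$ and $z'\in A_z$, then $\Gamma_z\cup\Gamma_{z'}\subseteq\Gamma(Rzz')$.}

Lemma \ref{lem:difference}, applied to $u,z'\in A_z$, gives $\Gamma_{z'}\subseteq\Gamma_z\,\triangle\,\Gamma(Rzz')$. By (R2), one of $\Gamma_z$ and $\Gamma(Rzz')$ contains the other. If $\Gamma(Rzz')\subseteq\Gamma_z$, then $\Gamma_{z'}\subseteq\Gamma_z$, which is false. So $\Gamma_z\subseteq\Gamma(Rzz')$, and the claim follows.

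\smallskip\noindent
\emph{Claim 3. There are no $z_1,z_2,z_3\in\mathcal Z$ with $z_1,z_2\in A_{z_3}$ and $z_1\in A_{z_2}$.}

Suppose otherwise, and put $M_i=\Gamma(Rz_3z_i)$ for $i=1,2$. Claim 2 and Lemma \ref{lem:difference} give
\[
\Gamma_{z_i}\subseteq M_i\qquad\text{and}\qquad \Gamma_{z_i}\subseteq\Gamma(Rz_1z_2)\subseteq M_1\,\triangle\,M_2\qquad(i=1,2).
\]
By (R2), the sets $M_1$ and $M_2$ are comparable. The smaller one is disjoint from $M_1\,\triangle\,M_2$, so one of the sets $\Gamma_{z_i}$ is empty. This is a contradiction.

\smallskip
Finally, suppose that $|\mathcal Z|\ge9$. The graph $G_{Ru}$ is triangle-free and the Ramsey number $r(3,4)$ equals $9$, so $\mathcal Z$ has four pairwise nonadjacent elements. By Claim 1, we can orient each pair of them as $z\to z'$ with $z'\in A_z$. Every tournament on four vertices contains a transitive triple, contradicting Claim 3.
\end{proof}

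\begin{proof}[Proof of Proposition \ref{prop:average}]
Put $n=|V\setminus X|$ and $t=c-2-|X|\ge2$. If $S\supseteq X$ and $u$ is light for $S$, then there are at least $t-1$ elements $z\in S\setminus X$ at which $(S,u)$ is not tied. Assign each such triple $(S,u,z)$ to the pair $(R,u)$, where $R=S\setminus\{z\}$. There are $t\binom nt$ pairs $(R,u)$ with $R\supseteq X$ and $u\notin R$. Each receives at most eight triples by Lemma \ref{lem:eight}. Therefore
\[
\sum_{S\supseteq X}w(S,\omega)\le\frac{8t}{t-1}\binom nt\le16\binom nt.\qedhere
\]
\end{proof}

\subsection{Comparing equivalent systems}\label{subsec:compare}

For the remainder of Section \ref{sec:local} the set $S$ is fixed, and ``light'' means light for $S$. We begin with a sufficient condition for being light.

\begin{lemma}\label{lem:dominating}
Suppose that $uu'$ is an edge of $G_S$ and that every other vertex of $G_S$ is adjacent to $u$ or $u'$. Then $u$ is light.
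\end{lemma}
\begin{proof}
We first show that $\{u\}$ is an $S$-run. Conditions (R1) and (R2) are trivial. For (R3), let $x\ne y$ lie outside $Su$. If one of them is adjacent to $u$, then the other belongs to $\pi(Suxy)$. Otherwise $u$, $x$, and $y$ are all adjacent to $u'$, and $\pi(Suxy)=\emptyset$ by Lemma \ref{lem:star}.

Next, suppose that $(S,u)$ is tied at some $z$, with witness $z'$. Taking $x=u'$ in \eqref{eqn:tie}, we get $z'\ne u'$ and $\pi(Suz'u')=\{z,z'\}$. So $z'$ is adjacent to neither $u$ nor $u'$, a contradiction.
\end{proof}

Now let $\omega$ and $\omega'$ be distinct $S$-equivalent systems. We write $\pi'$, $\Gamma'$, and $G'_S$ for the objects attached to $\omega'$. Fix an order of $S$, and put $\eta(x,y)=\omega'(S,x,y)-\omega(S,x,y)$ for $x,y\notin S$. Subtracting the identities (S3) for the two systems gives $\eta(x,y)+\eta(y,v)=\eta(x,v)$. Hence there is a unique function $f\colon V\setminus S\to\mathbb Z$ with minimum $0$ such that
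\begin{equation}\label{eqn:f}
\omega'(S,x,y)-\omega(S,x,y)=f(y)-f(x).
\end{equation}
Its maximum is $1$ or $2$, and $\omega'$ is determined by $\omega$ and $f$. If $\max f=1$, then $G'_S$ is obtained from $G_S$ by exchanging edges and non-edges between the two level sets of $f$.

\begin{lemma}\label{lem:types}
One of the following holds.
\begin{enumerate}
\item[(a)] $\max f=2$, and every vertex with $f\ne1$ is light in $\omega$.
\item[(b)] $\max f=1$, both level sets of $f$ are independent in $G_S$, and at most one component of $G_S$ has an edge.
\item[(c)] $\max f=1$, and one level set $A$ of $f$ is an $S$-run of both systems. Moreover, the vertices of $A$ have a common neighbor in $G_S$ and a common neighbor in $G'_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $f(x)=0$ and $f(y)=2$. Then $Sxy$ is a cofacet of both systems, with opposite signs. Let $v\notin Sxy$, and consider the second cofacet of $\omega$ in $Sxyv$. If it did not contain $S$, it would also be the second cofacet of $\omega'$ in this set, with the same sign. Then (S3) would force the signs on $Sxy$ to agree. So it contains $S$, which means that $v$ is adjacent to $x$ or $y$ in $G_S$. By Lemma \ref{lem:dominating}, both $x$ and $y$ are light in $\omega$. This gives (a).

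Now suppose that $\max f=1$, and let $A$ and $B$ be the level sets. We claim that
\begin{equation}\label{eqn:chain}
\text{there are no }a,a'\in A\text{ and }x,x'\in B\text{ with }ax,a'x'\in G_S\text{ and }ax',a'x\notin G_S.
\end{equation}
Otherwise, restrict both systems to the $(c+2)$-set $Saa'xx'$. As noted after Lemma \ref{lem:system}, each restriction corresponds to a single directed cycle. The second cycle is obtained from the first by deleting the disjoint edges $ax,a'x'$ and inserting $ax',a'x$, while all other edges keep their directions. However, the deletion leaves two directed paths, and the only two edges that join these paths into one directed cycle are the deleted ones. This proves \eqref{eqn:chain}.

If $A$ and $B$ are both independent, then two edges in different components would violate \eqref{eqn:chain}. So (b) holds.

In the remaining case, name the level sets so that $B$ contains an edge $xy$. This is an edge of both $G_S$ and $G'_S$. Both graphs are triangle-free, so each $a\in A$ is adjacent in $G_S$ to exactly one of $x$ and $y$. By \eqref{eqn:chain}, it is the same one for all $a$, say $x$. Thus $A\subseteq\Gamma(Sx)$ and $A\subseteq\Gamma'(Sy)$.

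Lemma \ref{lem:star} now gives (R1) for both systems. In particular, $\Gamma(Sa)$ and $\Gamma'(Sa)$ are complementary subsets of $B$ for each $a\in A$, and \eqref{eqn:chain} gives (R2) for both systems. Finally, if $v$ lies in one level set and $p\ne q$ lie in the other, then
\[
\pi'(Svpq)=\pi(Svpq)\,\triangle\,\{p,q\}.
\]
If (R3) failed for one system, the other would have four cofacets in $Svpq$. So (c) holds.
\end{proof}

The next lemma explains why Definition \ref{def:light} can afford to discard pairs that are tied twice.

\begin{lemma}\label{lem:light}
Suppose that $\max f=1$.
\begin{enumerate}
\item[(i)] If $f$ is not constant on a twin class $T$ of $G_S$, then every vertex of $T$ is light in $\omega'$.
\item[(ii)] In case {\rm(c)} of Lemma \ref{lem:types}, every vertex of $A$ is light in $\omega$ or in $\omega'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $u\in T$, choose $u'\in T$ with $f(u')\ne f(u)$. Twins are nonadjacent, so $uu'$ is an edge of $G'_S$. Every other vertex is adjacent to both or neither of $u,u'$ in $G_S$, and hence to exactly one of them in $G'_S$. Apply Lemma \ref{lem:dominating} to $\omega'$.

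(ii) Let $B=V\setminus(S\cup A)$, and suppose that $u\in A$ is light in neither system. Since $A$ is a run of both, $(S,u)$ is tied at two or more elements of $S$ in each. We can therefore choose distinct $z,s\in S$ such that $(S,u)$ is tied at $z$ in $\omega$ and at $s$ in $\omega'$. Let $z'$ and $s'$ be the respective witnesses.

Let $x$ be a common neighbor of $A$ in $G_S$. By \eqref{eqn:tie}, we have $u\notin\pi(Suz'x)$, so $z'$ is not adjacent to $x$ in $G_S$. Hence $z'\notin A$, and
\[
z'\in B\setminus\Gamma(Su)=\Gamma'(Su).
\]
By symmetry, $s'\in\Gamma(Su)$. In particular $z'\ne s'$. For $Q=Suz's'$, equation \eqref{eqn:tie} now gives
\[
\pi(Q)=\{z,z'\}\qquad\text{and}\qquad\pi'(Q)=\{s,s'\}.
\]
The cofacet $Q\setminus\{z\}$ of $\omega$ does not contain $S$, so it is a cofacet of $\omega'$. Thus $z\in\{s,s'\}$, a contradiction.
\end{proof}

\subsection{Counting within a class}\label{subsec:class}

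We need one more fact: if a run is listed by decreasing neighborhoods, then there are at most two choices for each successive twin class. For an $S$-run $A$ and $a\in A$, put
\[
A^{>a}=\{x\in A:\Gamma(Sx)\supsetneq\Gamma(Sa)\}.
\]

\begin{lemma}\label{lem:next}
Fix a system and a set $P\subseteq V\setminus S$. At most two twin classes of $G_S$ contain a vertex $a$ such that $A^{>a}=P$ for some $S$-run $A$ containing $a$.
\end{lemma}
\begin{proof}
Let $A$ and $\tilde A$ be $S$-runs, and let $a\in A$ and $b\in\tilde A$ be distinct vertices with $A^{>a}=\tilde A^{>b}=P$. Since $G_S$ is triangle-free, it suffices to show that $a$ and $b$ are adjacent or twins. Suppose they are neither. By symmetry, we may assume that there is some $x\in\Gamma(Sb)\setminus\Gamma(Sa)$. Note that $x\ne a$.

If $b\in A$, then (R2) gives $b\in A^{>a}=\tilde A^{>b}$, which is absurd. If $x\in A$, then $b\in\Gamma(Sx)\setminus\Gamma(Sa)$, so (R2) gives $x\in P\subseteq\tilde A$. The cofacet $Sbx$ then violates (R1) for $\tilde A$. Therefore $b,x\notin A$. But $\pi(Sabx)$ contains $a$ and contains neither $b$ nor $x$. This violates (R3) for $A$.
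\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
Fix a system $\omega$ of weight at most $m$ in the class; if there is none, we are done. Every other such system $\omega'$ is determined by the function $f$ in \eqref{eqn:f}. We count the possible functions according to the three cases of Lemma \ref{lem:types}.

\smallskip\noindent
\emph{Case} (a). The function $f$ equals $1$ outside the set of light vertices of $\omega$. There are at most $3^m$ possibilities.

\smallskip\noindent
\emph{Case} (b). Let $I$ be the set of isolated vertices of $G_S$. The function $f$ is a proper $2$-coloring of $G_S$, so it is determined by its values on $I$ and at one fixed non-isolated vertex, if there is one. By Lemma \ref{lem:light}(i), either $|I|\le m$ or $f$ is constant on $I$. There are at most $2^{m+2}$ possibilities.

\smallskip\noindent
\emph{Case} (c). Let $T_1,\dots,T_j$ be the twin classes of $G_S$ that meet $A$. By (R2), we may list them with strictly decreasing neighborhoods. Each $T_i$ either lies in $A$ or meets both level sets of $f$. By Lemma \ref{lem:light}, each of its vertices is light in $\omega$ or in $\omega'$. Hence
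\[
j\le|T_1|+\dots+|T_j|\le2m.
\]
For $a\in A\cap T_i$, we have $A^{>a}=A\cap(T_1\cup\dots\cup T_{i-1})$. Once this set is known, Lemma \ref{lem:next} lets us specify $T_i$ with one bit. Another $|T_i|$ bits specify $A\cap T_i$. Thus $A$ can be recovered from a binary string of length at most $4m$, and there are fewer than $2^{4m+1}$ such strings. One more bit gives the value of $f$ on $A$. There are at most $2^{4m+2}$ possibilities.

\smallskip
Including $\omega$ itself, the total is at most $1+3^m+2^{m+2}+2^{4m+2}\le10\cdot16^m$.
\end{proof}

\section{The number of spheres}\label{sec:global}

We first restate Proposition \ref{prop:class} in terms of entropy.

\begin{lemma}\label{lem:entropy}
Let $\omega$ be a random system on $V$, with any distribution, and let $[\omega]_S$ be its $S$-equivalence class. Then
\[
H(\omega\mid[\omega]_S)\le5+5\,\mathbb E\,w(S,\omega).
\]
\end{lemma}
\begin{proof}
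By Proposition \ref{prop:class}, every class $\mathcal C$ satisfies
\[
\sum_{\nu\in\mathcal C}32^{-w(S,\nu)}\le\sum_{m\ge0}10\cdot16^m\cdot32^{-m}=20.
\]
Let $p$ be the conditional distribution of $\omega$ on $\mathcal C$. By Jensen's inequality,
\[
H(p)-5\sum_\nu p(\nu)\,w(S,\nu)=\sum_{p(\nu)>0}p(\nu)\log\frac{32^{-w(S,\nu)}}{p(\nu)}\le\log20<5.
\]
Averaging over the classes proves the lemma.
\end{proof}

The following statement contains both Theorem \ref{thm:main} and its version with a prescribed boundary.

\begin{theorem}\label{thm:systems}
Let $X\subseteq V$ have at most $c-4$ elements, and put $n=|V\setminus X|$ and $t=c-2-|X|$. Let $\mathcal A$ be a nonempty family of $c$-systems on $V$ that agree on all $c$-sets not containing $X$. Then $\log|\mathcal A|\le85\binom nt$.
\end{theorem}
\begin{proof}
Choose $\omega$ uniformly from $\mathcal A$. Fix, for the moment, a listing $v_1,\dots,v_n$ of $V\setminus X$. For each $t$-subset $J\subseteq[n]$, define
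\[
S_J=X\cup\{v_j:j\in J\},\qquad Y_J=S_J\cup\{v_i:i<\min J\},\qquad \omega_J=\omega|_{Y_J}.
\]
A $c$-set $C\supseteq X$ contains $t+2$ of the vertices $v_i$. Let $J(C)$ consist of the $t$ largest of their indices. Then $C\subseteq Y_{J(C)}$, so the systems $\omega_J$ together determine $\omega$.

Reveal these systems one by one, in an order in which the sum of the elements of $J$ is nondecreasing. We claim that the $S_J$-equivalence class of $\omega_J$ is known before $\omega_J$ is revealed. Indeed, let $C\subseteq Y_J$ be a $c$-set not containing $S_J$. If $C\not\supseteq X$, then the value of $\omega$ on $C$ is known from the start. Otherwise $J(C)\ne J$. As $J$ consists of the $t$ largest indices occurring in $Y_J$, the set $J(C)$ has a smaller sum than $J$. So the value on $C$ has already been revealed.

The chain rule and Lemma \ref{lem:entropy} now give
\begin{equation}\label{eqn:chainrule}
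\log|\mathcal A|=H(\omega)\le\sum_JH\big(\omega_J\mid[\omega_J]_{S_J}\big)\le\sum_J\big(5+5\,\mathbb E\,w(S_J,\omega_J)\big).
\end{equation}

Average \eqref{eqn:chainrule} over a uniformly random listing of $V\setminus X$, chosen independently of $\omega$. Fix $J$, and condition on $\omega$ and on the set $Y_J$. Then $S_J$ is uniformly distributed among the $(c-2)$-sets $S$ with $X\subseteq S\subseteq Y_J$. By Proposition \ref{prop:average}, applied to $\omega|_{Y_J}$, the expected weight is at most $16$. Therefore
\[
\log|\mathcal A|\le(5+5\cdot16)\binom nt=85\binom nt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an orientation of each orientable normal $D$-pseudomanifold on $[N]$. By Lemma \ref{lem:system}, distinct complexes give distinct $c$-systems. Apply Theorem \ref{thm:systems} with $V=[N]$ and $X=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
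For fixed $c\ge4$, inequality \eqref{eqn:Kalai} and Theorem \ref{thm:main} give
\[
2^{\Omega(D^{c-2})}\le s_{\rm shell}(D,D+1+c)\le s(D,D+1+c)\le2^{85\binom{D+1+c}{c-2}}=2^{O(D^{c-2})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
(a) Take a $D$-ball with $N=D+1+c$ vertices and attach the cone over its boundary from a new vertex $v$. The result is a $D$-sphere of codimension $c+1\ge4$, and deleting $v$ recovers the ball. Theorem \ref{thm:main} thus gives the upper bound $2^{85\binom{N+1}{c-1}}=2^{O(D^{c-1})}$. Conversely, Section \ref{subsec:squeezed} provides $2^{\Omega(D^{c-1})}$ types of $(D-1)$-spheres of codimension $c+1$. Each bounds a $D$-ball on the same $N$ vertices, namely $B(I)$ or $0*B(I)$.

(b) By general position, the convex hull of the points is a simplicial polytope, and all triangulations have its boundary complex as their boundary. This includes triangulations that omit some interior points. Coning off the boundary from a new vertex $v$ turns them into distinct spheres on a common ground set of size $N+1$. These spheres have the same facets through $v$. As those facets are connected under adjacency, we can orient the spheres so that they agree on them. The resulting $(c+1)$-systems agree on all sets not containing $v$. Apply Theorem \ref{thm:systems} with $c+1$ in place of $c$ and with $X=\{v\}$. Here $n=N$ and $t=c-2$, so there are at most $2^{85\binom{N}{c-2}}$ triangulations.
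\end{proof}

\end{document}
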